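\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title[Unique continuation for fast diffusion]{Unique continuation and nodal sets for signed solutions to the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
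We prove unique continuation in the space variables for sign-changing solutions to
\[
\partial_t u-\Delta\big(|u|^{m-1}u\big)=0,\qquad 0<m<\tfrac12,
\]
in every dimension $N$. The result covers the Cauchy problem and the homogeneous Dirichlet problem in an arbitrary domain. At each time before extinction, apart from a set of times of Hausdorff dimension at most $\max\{\frac12,\frac{m}{1-m}\}$, the solution has no zero of infinite order and its nodal set is countably $(N-1)$-rectifiable. In particular, signed solutions propagate with infinite speed and have no dead cores. The proof shows that, in intrinsically scaled cylinders, $|u|^{m-1}u$ is harmonic up to an error that is superlinear in its amplitude.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction and Main Results}

Let $E\subset\R^N$, $N\ge1$, be a connected open set, and put $E_T=E\times(0,T)$. We study real-valued solutions, of arbitrary sign, to the fast diffusion equation
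\begin{equation}\label{Eq:FDE}
\partial_t u-\Delta\big(|u|^{m-1}u\big)=0\quad\text{in }E_T,\qquad 0<m<1.
\end{equation}
Throughout the paper we write
\[
q=\frac1m,\qquad v=|u|^{m-1}u,\qquad \beta(s)=|s|^{q-1}s,
\]
so that $u=\beta(v)$ and the equation reads $\partial_t\beta(v)=\Delta v$.

A bounded, non-negative solution is, at each time, either positive everywhere or identically zero. For a signed solution the corresponding question is one of unique continuation: \emph{can $u(\cdot,t)$ vanish on an open set, or on a set of positive measure, without vanishing identically?} We answer it for $m<\frac12$, outside a small set of times. The local results are stated in Section~\ref{S:local}, and those on initial-boundary value problems in Section~\ref{S:global}. Earlier work is discussed in Section~\ref{S:NS}, and the formal definitions are collected in Section~\ref{S:def}.

\subsection{Local Results}\label{S:local}
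We call $u$ a \emph{time-regular solution} if $v$ is continuous, $\partial_tv\in L^1_{\loc}(E_T)$, and \eqref{Eq:FDE} holds in the sense of distributions. The nodal set at time $t$ is
\[
Z_t=\{x\in E:\ u(x,t)=0\}.
\]

\begin{theorem}\label{Thm:1}
Let $0<m<\frac12$ and let $u$ be a time-regular solution to \eqref{Eq:FDE}. There is a set $\Sigma\subset(0,T)$ of Hausdorff dimension at most
\[
\gamma_*=\max\Big\{\frac12,\frac{m}{1-m}\Big\}<1,
\]
such that the following hold for every $t\in(0,T)\setminus\Sigma$ with $u(\cdot,t)\not\equiv0$.
\begin{itemize}
\item[(i)] The set $Z_t$ is countably $(N-1)$-rectifiable. In particular, it has Lebesgue measure zero.
\item[(ii)] There is no $x\in E$ such that $u$ vanishes to infinite order at $(x,t)$.
\end{itemize}
\end{theorem}

At almost every time, most zeros are simple.

\begin{theorem}\label{Thm:2}
Let $m$ and $u$ be as in Theorem~\ref{Thm:1}. For a.e.~$t$ with $u(\cdot,t)\not\equiv0$ there is a set $S_t\subset Z_t$ of Hausdorff dimension at most $N-2$, empty if $N=1$, such that $v(\cdot,t)$ is differentiable with non-zero gradient at every point of $Z_t\setminus S_t$.
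\end{theorem}

Since $u$ is continuous and the complement of $\Sigma$ is dense, Theorem~\ref{Thm:1} has a consequence in which no exceptional times appear.

\begin{corollary}
Let $0<m<\frac12$ and let $I\subset(0,T)$ be an open interval. If a time-regular solution vanishes in $B\times I$ for some ball $B\subset E$, then it vanishes in $E\times I$.
\end{corollary}

\subsection{The Cauchy--Dirichlet Problem}\label{S:global}
Next we consider
\begin{equation}\label{Eq:CD}
\left\{
\begin{array}{cl}
\partial_t u-\Delta\big(|u|^{m-1}u\big)=0&\text{in }E_T,\\[3pt]
u=0&\text{on }\partial E\times(0,T),\\[3pt]
u(\cdot,0)=u_o&\text{in }E,
\end{array}\right.
\end{equation}
with $u_o\in L^1(E)\cap L^\infty(E)$ and $u_o\not\equiv0$. The set $E$ may be unbounded, and nothing is assumed about its boundary. For $E=\R^N$ this is the Cauchy problem. Solutions may become extinct in finite time, and we set
\[
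T_*=\sup\{t\in[0,T]:\ u(\cdot,t)\not\equiv0\}.
\]
For these problems time-regularity is automatic.

\begin{theorem}\label{Thm:3}
Let $0<m<1$ and let $u$ be a weak solution to \eqref{Eq:CD}. Then $u(\cdot,t)\not\equiv0$ for all $t<T_*$, and $u$ is a time-regular solution in $E\times(0,T_*)$.
\end{theorem}

Combining the three theorems gives the main result for \eqref{Eq:CD}.

\begin{corollary}\label{Cor:main}
Let $0<m<\frac12$ and let $u$ be a weak solution to \eqref{Eq:CD}. Then \emph{(i)} and \emph{(ii)} of Theorem~\ref{Thm:1} hold for all $t\in(0,T_*)$ outside a set of Hausdorff dimension at most $\gamma_*$, and the conclusion of Theorem~\ref{Thm:2} holds for a.e.~$t\in(0,T_*)$. In particular,
\[
u\neq0\quad\text{a.e.~in }E\times(0,T_*).
\]
\end{corollary}

\begin{remark}
No cancellation between the positive and negative parts of a compactly supported $u_o$ can therefore produce a finite speed of propagation.
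\end{remark}

\begin{remark}
Our results leave three points open: the range $\frac12\le m<1$, the behavior at the times in $\Sigma$, and local weak solutions that are not known to be time-regular. We do not claim that $\frac12$ is a true threshold.
\end{remark}

\subsection{Novelty and Significance}\label{S:NS}
The positivity of non-negative solutions to \eqref{Eq:FDE} is a classical subject; see \cite{DGV} and the survey \cite{BF}. It rests on Harnack estimates and comparison arguments, which give no lower bounds once the solution changes sign. Signed solutions are known to be H\"older continuous \cite{DGV,Liao}. To our knowledge, however, no spatial unique continuation theorem for them was available in dimension $N\ge2$, for any $m\in(0,1)$.

For linear, uniformly parabolic equations with Lipschitz coefficients, unique continuation and the structure of nodal sets are well understood \cite{EF,HL,Lin,Poon}. With H\"older continuous coefficients unique continuation can fail \cite{Miller}. The linear theory does not apply to \eqref{Eq:FDE}, since the diffusivity $m|u|^{m-1}$ is infinite exactly on the set to be studied. One may instead freeze the time and write $|\Delta v|\le W|v|$ with $W=q|v|^{q-2}|\partial_tv|$. For $q\ge2$, Theorem~\ref{Thm:3} only gives $W\in L^1_{\loc}$, and unique continuation fails for $L^1$ potentials when $N\ge2$ \cite{KN}.

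Among nonlinear equations, unique continuation is known for the sublinear elliptic equations that govern separable solutions of the porous medium equation \cite{ST,SW}, and for sublinear perturbations of the heat equation \cite{BM}. The frequency function of Sun and S\"urig \cite{SS} for doubly nonlinear equations yields backward uniqueness statements and lower bounds on extinction times. These concern the time direction and not the nodal set.

Our argument compares two time scales, in the spirit of DiBenedetto's intrinsic scaling \cite{DB}. Suppose $|v|\le M$ in a cylinder of height $\tau$. If $\tau\gg M^{q-1}$, then the term $\partial_t\beta(v)$ is negligible. On the other hand, near most times $v$ changes on average by at most $\tau^\gamma$, with $\gamma$ close to $1$, and this is negligible if $\tau\ll M^{1/\gamma}$. Both requirements can be met precisely when $q>2$. A barrier then shows that $v(\cdot,t)$ is uniformly close to a harmonic function, with an error of order $M^{1+\delta}$. This is Proposition~\ref{Prop:approx}, the main new step.

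To pass from this estimate to unique continuation, we raise the order of vanishing repeatedly while keeping track of the constants. That scheme goes back to Caffarelli and Friedman \cite{CF}, and was also used in \cite{MNS}. The polynomial expansions it produces are of the type introduced by Bers \cite{Bers}. That superlinear errors can make up for a lack of smoothness in the coefficients has been shown for elliptic variational problems by Ferreri, Spolaor and Velichkov \cite{FSV}, by means of a frequency function. Theorem~\ref{Thm:3} builds on the $L^1$-contraction principle and on the scaling argument of B\'enilan and Crandall \cite{BC}.

\subsection{Notations and Definitions}\label{S:def}
We write $B_r(x)$ for the open ball of radius $r$ about $x$, and $B_r=B_r(0)$. The symbol $\Haus^s$ denotes Hausdorff measure. Unless stated otherwise, $C$ is a constant depending only on $N$ and $m$.

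\subsubsection{Order of Vanishing and Rectifiability}
We say that $u$ \emph{vanishes to infinite order} at $(x_o,t_o)$ if, for every $k$,
\[
\sup_{B_r(x_o)\times(t_o-r^2,t_o]}|u|=O(r^k)\quad\text{as }r\downarrow0.
\]
A set is \emph{countably $n$-rectifiable} if, up to an $\Haus^n$-null set, it is covered by countably many $n$-dimensional Lipschitz graphs. A function $f$ has a \emph{harmonic expansion of degree $d$} at $x_o$ if
\[
f(x_o+x)=P(x)+o(|x|^d)\quad\text{as }x\to0,
\]
for a non-zero homogeneous harmonic polynomial $P$ of degree $d$.

\subsubsection{Notion of Solution to the Cauchy--Dirichlet Problem}
Let $\V$ be the closure of $C_o^\infty(E)$ with respect to the norm $\|D\varphi\|_{2}+\|\varphi\|_{q+1}$. Functions on $E$ are extended by zero to $\R^N$. A \emph{weak solution} to \eqref{Eq:CD} is a function
\[
u\in C\big([0,T];L^1(E)\big)\cap L^\infty(E_T),\qquad v\in L^2(0,T;\V),
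\]
which satisfies \eqref{Eq:FDE} in distributions and $u(\cdot,0)=u_o$. For the existence theory we refer to \cite{Vaz}.

\subsubsection{Two Known Results}
We use the following facts without proof.
\begin{itemize}
\item[(a)] \emph{Continuity} (\cite[Appendix B]{DGV}, \cite{Liao}). A bounded solution to \eqref{Eq:FDE} of arbitrary sign, with $u\in C(0,T;L^2_{\loc}(E))$ and $Dv\in L^2_{\loc}(E_T)$, is locally H\"older continuous in $E_T$.
\item[(b)] \emph{Kato's inequality} \cite{Kato}. If $y$ and $\Delta y$ are locally integrable, then $\Delta y_+\ge\mathbf 1_{\{y>0\}}\Delta y$ in distributions.
\end{itemize}

\section{Some Technical Tools}

The first lemma is an immediate consequence of Vitali's covering theorem.

\begin{lemma}\label{Lm:cover}
Let $\nu$ be a finite Borel measure on $\R^n$, and let $\alpha\ge0$ and $K,R>0$. The set
\[
F_K=\big\{x:\ \nu(B_r(x))>Kr^\alpha\ \text{for some }r\le R\big\}
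\]
is covered by countably many balls whose radii satisfy $\sum r_i^\alpha\le5^\alpha\nu(\R^n)/K$. In particular $\Haus^\alpha\big(\bigcap_KF_K\big)=0$. If $\alpha=0$, then $F_K$ is empty for large $K$.
\end{lemma}

The second lemma is a variant of a lemma of Caffarelli and Friedman \cite{CF}. It is essential that the constant grows only polynomially in $\kappa$.

\begin{lemma}\label{Lm:poly}
Let $\kappa>0$ with $\dist(\kappa,\mathbb Z)\ge\eps>0$, let $A\ge1$, and put $\theta=e^{-1/(\kappa+1)}$. Let $f$ be continuous with $|f|\le1$ in $B_1$. Suppose that for each $r\in(0,1]$ there is a harmonic function $h_r$ in $B_r$ with $|f-h_r|\le Ar^\kappa$ in $B_r$. Then there is a harmonic polynomial $P$ of degree less than $\kappa$ such that
\[
|f(x)-P(x)|\le C(N)\,\eps^{-1}(\kappa+1)^{N+2}A\,|x|^\kappa\quad\text{for }|x|\le\theta.
\]
\end{lemma}

\begin{proof}
Put $w_0=h_1$ and $w_j=h_{\theta^j}-h_{\theta^{j-1}}$ for $j\ge1$. Since $\theta^{-\kappa}\le e$, each $w_j$ is harmonic in $B_{\theta^j}$ and bounded there by $4A\theta^{j\kappa}$. Expand $w_j=\sum_{k\ge0}w_{j,k}$ into homogeneous harmonic polynomials of degree $k$.

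On a sphere centered at the origin these polynomials are orthogonal. Moreover, the supremum of a spherical harmonic of degree $k$ is at most $(k+1)^N$ times its quadratic mean. Hence, for all $x\ne0$,
\begin{equation}\label{Eq:wjk}
|w_{j,k}(x)|\le4A(k+1)^N\theta^{j\kappa}\Big(\frac{|x|}{\theta^j}\Big)^k
=4A(k+1)^N|x|^\kappa\Big(\frac{|x|}{\theta^j}\Big)^{k-\kappa}.
\end{equation}
It follows that the series $P=\sum_{k<\kappa}\sum_{j\ge0}w_{j,k}$ converges to a harmonic polynomial of degree less than $\kappa$.

Given $0<|x|\le\theta$, choose $n\ge0$ with $\theta^{n+2}<|x|\le\theta^{n+1}$. At the point $x$ we have
\[
f-P=(f-h_{\theta^n})+\sum_{j\le n}\sum_{k>\kappa}w_{j,k}-\sum_{j>n}\sum_{k<\kappa}w_{j,k}.
\]
The first term is bounded by $e^2A|x|^\kappa$. In the first double sum, the last factor in \eqref{Eq:wjk} is at most $\theta^{(n+1-j)(k-\kappa)}$. In the second it is at most $e^2\theta^{(j-n)(\kappa-k)}$. Thus the two sums together are bounded by
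\[
4e^2A|x|^\kappa\sum_{k\ge0}(k+1)^N\sum_{i\ge1}e^{-iy_k},\qquad y_k=\frac{|k-\kappa|}{\kappa+1}\ge\frac{\eps}{\kappa+1}.
\]
Finally, $\sum_{i\ge1}e^{-iy}\le y^{-1}e^{-y/2}$ and $\sum_k(k+1)^Ne^{-y_k/2}\le C(N)(\kappa+1)^{N+1}$. This proves the estimate for $x\ne0$, and it extends to $x=0$ by continuity.
\end{proof}

\section{Harmonic Approximation in Intrinsic Cylinders}\label{S:approx}

In this section $u$ is a time-regular solution and $q>2$. Note that $\gamma_*=\max\{\frac12,\frac1{q-1}\}$.

\subsection{Selection of Times}
For $t_o\in(0,T)$ and $\gamma\in(\gamma_*,1)$ we define
\begin{equation}\label{Eq:g}
g(x)=\int_{t_o/2}^{t_o}\frac{|\partial_tv(x,t)|}{(t_o-t)^\gamma}\dt.
\end{equation}
We say that $\gamma$ is \emph{admissible} for $t_o$ if $g\in L^1_{\loc}(E)$. Since $v(x,\cdot)$ is locally absolutely continuous for a.e.~$x$, we have
\begin{equation}\label{Eq:osc}
\max_{t_o-\tau\le t\le t_o}|v(x,t)-v(x,t_o)|\le\tau^\gamma g(x)\quad\text{for a.e.~}x\in E\text{ and }0<\tau\le\tfrac12t_o.
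\end{equation}

\begin{lemma}\label{Lm:times}
There is a set $\Sigma\subset(0,T)$ of Hausdorff dimension at most $\gamma_*$ such that every $t_o\notin\Sigma$ has an admissible exponent. For a.e.~$t_o$, every $\gamma\in(\gamma_*,1)$ is admissible.
\end{lemma}

\begin{proof}
Exhaust $E$ by open sets $E_j\Subset E$. Define locally finite measures on $(0,T)$ by $\nu_j(J)=\iint_{E_j\times J}|\partial_tv|\dx\dt$. For $\alpha\in(\gamma_*,1]$, let $\Sigma_\alpha$ be the set of $t_o$ such that
\[
\limsup_{\tau\downarrow0}\tau^{-\alpha}\nu_j\big((t_o-\tau,t_o+\tau)\big)=\infty\quad\text{for some }j.
\]
By Lemma~\ref{Lm:cover}, $\Haus^\alpha(\Sigma_\alpha)=0$. If $t_o\notin\Sigma_\alpha$, then a dyadic decomposition of the integral in \eqref{Eq:g} shows that every $\gamma\in(\gamma_*,\alpha)$ is admissible. The first claim follows with $\Sigma=\bigcap_\alpha\Sigma_\alpha$, and the second by taking $\alpha=1$.
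\end{proof}

\subsection{The Intrinsic Amplitude}\label{S:amp}
Fix $t_o$ and an admissible exponent $\gamma$, and put $f=v(\cdot,t_o)$. Let $1\le a<2\gamma$. Since $\gamma>\frac1{q-1}$, we can choose $b$ and $\sigma$ with
\[
\frac a\gamma<b<2,\qquad\frac1\gamma<\sigma<q-1.
\]
Then $b>1$, and
\begin{equation}\label{Eq:delta}
\delta=\min\{2-b,\ b\gamma-a,\ q-1-\sigma,\ \sigma\gamma-1\}\in(0,1).
\end{equation}
Let $x_o$ be a zero of $f$. By continuity there is $R\in(0,1]$ such that
\begin{equation}\label{Eq:R}
B_R(x_o)\Subset E,\qquad R^b\le\tfrac12t_o,\qquad|v|\le1\ \text{ in }B_R(x_o)\times[t_o-R^b,t_o].
\end{equation}
For the rest of this section we translate $(x_o,t_o)$ to the origin. For $0<r\le R$ we define
\begin{equation}\label{Eq:M}
\M(r)=\sup\big\{|v(x,t)|:\ (x,t)\in B_r\times[-R^b,0],\ \ |t|\le r^b|v(x,t)|^\sigma\big\}.
\end{equation}
The function $\M$ is non-decreasing, and $\sup_{B_r}|f|\le\M(r)\le1$. Moreover,
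\begin{equation}\label{Eq:intrinsic}
\M(r)=\sup_{B_r\times[-r^b\M(r)^\sigma,\,0]}|v|.
\end{equation}
Indeed, every point that competes in \eqref{Eq:M} lies in this cylinder. Conversely, a point of the cylinder with $|v|>\M(r)$ would compete in \eqref{Eq:M}, which is impossible.

\subsection{A Superlinear Error Estimate}

\begin{proposition}\label{Prop:approx}
For all $0<r<s\le R$ there is a harmonic function $h$ in $B_r$ such that
\begin{equation}\label{Eq:approx}
\sup_{B_r}|f-h|\le\Err(r,s)\qquad\text{and}\qquad\M(r)\le\sup_{B_r}|f|+2\Err(r,s),
\end{equation}
where
\[
\Err(r,s)=C\Big(1-\frac rs\Big)^{-N}\Big(1+s^{a-N}\int_{B_s}g\dx\Big)\,s^\delta\M(s)^{1+\delta}.
\]
\end{proposition}

\begin{proof}
Put $M=\M(s)$. If $M=0$ we take $h=0$, so assume $M>0$. Set
\[
\tau=s^bM^\sigma,\qquad\tau'=r^bM^\sigma.
\]
Then $\tau-\tau'\ge(1-\frac rs)\tau$, since $b>1$. By \eqref{Eq:intrinsic}, $|v|\le M$ in $B_s\times[-\tau,0]$.

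\smallskip\noindent\emph{Step 1: two harmonic functions.}
The function
\[
\omega(x)=\max_{-\tau\le t\le0}|v(x,t)-f(x)|
\]
is continuous. By \eqref{Eq:osc} and Fubini's theorem, there is a radius $\varrho\in(\frac{r+s}2,s)$ with
\[
\int_{\partial B_\varrho}\omega\,\mathrm d\Haus^{N-1}\le\frac{2\tau^\gamma}{s-r}\int_{B_s}g\dx.
\]
Let $h$ and $H$ be the harmonic functions in $B_\varrho$ with boundary values $f$ and $\omega$ respectively. Then $|h|\le M$ and $H\ge0$. At points of $B_r$, the Poisson kernel of $B_\varrho$ is bounded by $C(s-r)^{1-N}$. Therefore
\begin{equation}\label{Eq:H}
H\le C\Big(1-\frac rs\Big)^{-N}s^{b\gamma-N}M^{\sigma\gamma}\int_{B_s}g\dx\quad\text{in }B_r.
\end{equation}

\smallskip\noindent\emph{Step 2: a barrier.}
Let $\chi(t)$ vanish on $[-\tau',0]$ and be affine on $[-\tau,-\tau']$, with $\chi(-\tau)=2M$. For $\eps>0$ consider, in $Q=B_\varrho\times(-\tau,0)$,
\[
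\Psi(x,t)=h(x)+H(x)+\chi(t)+\Lambda(\varrho^2-|x|^2)+\eps,\qquad\Lambda=\frac{qM^q}{N(\tau-\tau')}.
\]
On the lateral boundary of $Q$ we have $\Psi\ge f+\omega+\eps>v$. On the bottom we have $\Psi\ge M+\eps>v$. By continuity, $(v-\Psi)_+$ vanishes in a neighborhood of the parabolic boundary of $Q$.

On the set $\{v>\Psi\}$ we have $-M\le h\le\Psi<M$. Hence, a.e.~on this set,
\[
\partial_t\beta(\Psi)-\Delta\Psi=\beta'(\Psi)\chi'+2N\Lambda\ge-qM^{q-1}\frac{2M}{\tau-\tau'}+2N\Lambda=0.
\]
Since $\Delta v=\beta'(v)\partial_tv$ is locally integrable, Kato's inequality applies at a.e.~time. It gives, in the sense of distributions in $Q$,
\[
\Delta(v-\Psi)_+\ge\mathbf 1_{\{v>\Psi\}}\,\partial_t\big(\beta(v)-\beta(\Psi)\big)=\partial_t\big(\beta(v)-\beta(\Psi)\big)_+.
\]
We test with a cutoff function in $x$ that equals $1$ near the support of $(v-\Psi)_+$. This shows that $\int_{B_\varrho}(\beta(v)-\beta(\Psi))_+\dx$ is non-increasing in time. It vanishes initially, and so $v\le\Psi$ in $\overline Q$.

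\smallskip\noindent\emph{Step 3: conclusion.}
Let $\eps\downarrow0$, and repeat Step 2 with $-v$ and $-h$ in place of $v$ and $h$. We obtain
\[
|v-h|\le H+\Lambda s^2\quad\text{in }B_r\times[-\tau',0].
\]
Here $\Lambda s^2\le q(1-\frac rs)^{-1}s^{2-b}M^{q-\sigma}$. In view of \eqref{Eq:H}, \eqref{Eq:delta} and $s,M\le1$, the right-hand side above is at most $\Err(r,s)$. Taking $t=0$ gives the first inequality in \eqref{Eq:approx}. Since $\M(r)\le M$, the identity \eqref{Eq:intrinsic} yields
\[
\M(r)\le\sup_{B_r\times[-\tau',0]}|v|\le\sup_{B_r}|h|+\Err(r,s)\le\sup_{B_r}|f|+2\Err(r,s),
\]
which is the second.
\end{proof}

\section{Raising the Order of Vanishing}

The next proposition does not involve the equation. Its point is that the radius in the first alternative does not depend on $f$.

\begin{proposition}\label{Prop:alt}
Let $R\in(0,1]$, $K\ge1$ and $\delta\in(0,1)$. Let $f$ be continuous in $B_R$, and let $\M\colon(0,R]\to[0,1]$ satisfy $\sup_{B_r}|f|\le\M(r)$. Suppose that for all $0<r<s\le R$ there is a harmonic function $h$ in $B_r$ such that \eqref{Eq:approx} holds with
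\[
\Err(r,s)=K\Big(1-\frac rs\Big)^{-N}s^\delta\M(s)^{1+\delta}.
\]
Then there is $\ell\in(0,1)$, depending only on $N$, $K$ and $\delta$, such that either $f\equiv0$ in $B_{\ell R}$, or $f$ has a harmonic expansion at the origin.
\end{proposition}

\begin{proof}
Assume that $f$ has no harmonic expansion at the origin. Put $\kappa_0=0$, and choose $\kappa_{j+1}$ recursively so that
\[
\big(1+\tfrac\delta2\big)(\kappa_j+1)\le\kappa_{j+1}+1\le(1+\delta)(\kappa_j+1),\qquad\dist(\kappa_{j+1},\mathbb Z)\ge\tfrac\delta4.
\]
This is possible because the first condition describes a closed interval of length at least $\frac\delta2$. We construct radii $R=\varrho_0>\varrho_1>\dots$ such that
\begin{equation}\label{Eq:ind}
\M(r)\le\Big(\frac r{\varrho_j}\Big)^{\kappa_j}\quad\text{for }0<r\le\varrho_j.
\end{equation}
For $j=0$ this just says $\M\le1$.

Suppose \eqref{Eq:ind} holds for some $j$. Write $\varrho=\varrho_j$, $\kappa=\kappa_{j+1}$ and $\theta=e^{-1/(\kappa+1)}$. We have $1-\theta\ge\frac1{2(\kappa+1)}$, $\varrho\le1$ and $\kappa\le\delta+(1+\delta)\kappa_j$. Hence
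\begin{equation}\label{Eq:err}
\Err(\theta s,s)\le A\Big(\frac s\varrho\Big)^\kappa\quad\text{for }0<s\le\varrho,\qquad A=K(2\kappa+2)^N.
\end{equation}
Thus Lemma~\ref{Lm:poly} applies to $y\mapsto f(\theta\varrho y)$ with $\eps=\frac\delta4$. It provides a harmonic polynomial $P$ of degree less than $\kappa$ with
\[
|f(x)-P(x)|\le C(N)\,\delta^{-1}(\kappa+1)^{N+2}A\Big(\frac{|x|}\varrho\Big)^\kappa\quad\text{for }|x|\le\theta^2\varrho.
\]
If $P$ were not zero, its lowest homogeneous part would give a harmonic expansion of $f$. Therefore $P=0$. Now we use the second inequality in \eqref{Eq:approx} with $s=r/\theta$, together with \eqref{Eq:err}, and find
\[
\M(r)\le A_j\Big(\frac r\varrho\Big)^\kappa\quad\text{for }0<r\le\theta^2\varrho,\qquad A_j=C(N)\,\delta^{-1}K(\kappa_{j+1}+1)^{2N+2}.
\]
We may assume $C(N)\ge e^2$. Then $\varrho_{j+1}=A_j^{-1/\kappa}\varrho$ is at most $\theta^2\varrho$, and \eqref{Eq:ind} holds for $j+1$.

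Since $(1+\frac\delta2)^j\le\kappa_j+1\le2^j$, the series
\[
\sum_{j\ge0}\log\frac{\varrho_j}{\varrho_{j+1}}=\sum_{j\ge0}\frac{\log A_j}{\kappa_{j+1}}
\]
is bounded in terms of $N$, $K$ and $\delta$. Hence $\varrho_j\ge\ell R$ for all $j$, with $\ell=\ell(N,K,\delta)>0$. For $r<\ell R$ we let $j\to\infty$ in \eqref{Eq:ind} and obtain $\M(r)=0$.
\end{proof}

\section{Proof of Theorems \ref{Thm:1} and \ref{Thm:2}}

\subsection{The Proof Begins}
Let $\Sigma$ be the set from Lemma~\ref{Lm:times}. Fix $t_o\notin\Sigma$ and an admissible exponent $\gamma$, and suppose that $f=v(\cdot,t_o)$ is not identically zero. Until Section~\ref{S:ae} we take $a=1$ in Section~\ref{S:amp}, which is allowed because $\gamma>\frac12$.

Propositions~\ref{Prop:approx} and~\ref{Prop:alt} combine to the following alternative. Let $x_o$ be a zero of $f$, let $R$ satisfy \eqref{Eq:R}, and suppose that
\begin{equation}\label{Eq:good}
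\int_{B_s(x_o)}g\dx\le Ks^{N-a}\quad\text{for all }s\le R.
\end{equation}
Then, with $\ell$ depending only on $N$, $m$, $K$ and $\delta$,
\begin{equation}\label{Eq:alt}
\text{either }f\equiv0\text{ in }B_{\ell R}(x_o),\quad\text{or }f\text{ has a harmonic expansion at }x_o.
\end{equation}

\subsection{The Nodal Set Has Empty Interior}\label{S:open}
Let $B=B_\eta(x_1)$ with $B_{2\eta}(x_1)\Subset E$. We claim that if $f$ vanishes in some ball contained in $B$, then it vanishes in all of $B$.

Otherwise there are balls $B_\eps(y),B_\eps(z)\subset B$ such that $f$ vanishes identically in the first and nowhere in the second. By uniform continuity, a single radius $R\le\eta$ satisfies \eqref{Eq:R} for all zeros $x_o\in B$. Apply Lemma~\ref{Lm:cover} with $\alpha=N-1$ to the measure $g\dx$ restricted to $B_{2\eta}(x_1)$.

The orthogonal projection of $F_K$ onto the hyperplane $(z-y)^\perp$ has $(N-1)$-dimensional outer measure $O(1/K)$. Hence, for large $K$, there is a vector $\xi\perp z-y$ with $|\xi|<\eps$ such that the segment from $y+\xi$ to $z+\xi$ does not meet $F_K$. If $N=1$, then $F_K$ is empty and $\xi=0$. The segment lies in $B$, and \eqref{Eq:good} holds at each of its points.

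If $f$ vanishes near a point $x_o$ of the segment, then it has no harmonic expansion there. By \eqref{Eq:alt} it vanishes in $B_{\ell R}(x_o)$. Starting from $y+\xi$, we reach $z+\xi$ in finitely many steps of length at most $\frac12\ell R$. This contradicts $f(z+\xi)\ne0$ and proves the claim.

The claim shows that the interior of $Z_{t_o}$ is relatively closed in $E$. Since $E$ is connected and $f\not\equiv0$, this interior is empty.

\subsection{Zeros of Infinite Order}
Suppose that $u$, and hence $v$, vanishes to infinite order at $(x_o,t_o)$. Let $R$ and $\M$ be as in Section~\ref{S:amp}. Since $b<2$, the cylinder in \eqref{Eq:intrinsic} is contained in the backward parabolic cylinder of radius $2r^{b/2}$. Thus $\M(s)=O(s^k)$ for every $k$, and consequently
\[
\sup_{0<s\le R}\Big(1+s^{a-N}\int_{B_s(x_o)}g\dx\Big)\M(s)^{\delta/2}<\infty.
\]
By Proposition~\ref{Prop:approx}, the hypotheses of Proposition~\ref{Prop:alt} hold with $\frac\delta2$ in place of $\delta$ and some finite $K$. A harmonic expansion is incompatible with vanishing of infinite order. Hence $f$ vanishes in a ball, contrary to Section~\ref{S:open}. This proves (ii).

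\subsection{Rectifiability}\label{S:rect}
By Lemma~\ref{Lm:cover}, every zero of $f$ outside an $\Haus^{N-1}$-null set satisfies \eqref{Eq:good} for some $K$ and $R$. At such a zero, \eqref{Eq:alt} and Section~\ref{S:open} yield a harmonic expansion, of some degree $d\ge1$.

For positive integers $d$ and $k$, let $Z^{d,k}$ be the set of points $y$ at which $f$ has a harmonic expansion of degree $d$, and for which
\[
B_{1/k}(y)\subset E,\qquad|f(x)|\le k|x-y|^d\quad\text{for }x\in B_{1/k}(y).
\]
Every zero with a harmonic expansion belongs to one of these sets. Put $n=N-1$ if $d=1$, and $n=N-2$ if $d\ge2$; the latter case does not occur when $N=1$. We show that $Z^{d,k}$ is covered by countably many $n$-dimensional Lipschitz graphs.

Let $x_o\in Z^{d,k}$, with polynomial $P$. Let $e$ be a tangent direction of $Z^{d,k}$ at $x_o$. That is, $x_o+r_je_j\in Z^{d,k}$ for some $r_j\downarrow0$ and unit vectors $e_j\to e$. For each $x\in\R^N$,
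\[
|P(x)|=\lim_{j\to\infty}r_j^{-d}|f(x_o+r_jx)|\le k|x-e|^d.
\]
Hence the polynomial $P(e+\cdot)$ has no terms of degree less than $d$, and so it equals $P$. It follows that $e$ lies in the subspace
\[
L=\{e\in\R^N:\ e\cdot DP\equiv0\}.
\]
We have $\dim L\le n$, because $P$ is not constant, and because a harmonic polynomial in one variable has degree at most one.

Fix a countable dense family of $n$-dimensional subspaces $V$, and denote by $\pi_V$ the orthogonal projection. Since all tangent directions at $x_o$ lie in $L$, there are a subspace $V$ in this family and an integer $i$ such that
\[
|\pi_{V^\perp}(y-x_o)|\le|\pi_V(y-x_o)|\quad\text{for all }y\in Z^{d,k}\cap B_{1/i}(x_o).
\]
Group the points $x_o$ according to $(V,i)$, and split each group into countably many pieces of diameter less than $1/i$. Each piece lies on a Lipschitz graph over $V$. This proves (i) and completes the proof of Theorem~\ref{Thm:1}.

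\subsection{Proof of Theorem \ref{Thm:2}}\label{S:ae}
Let $t_o\notin\Sigma$ be a time for which every $\gamma\in(\gamma_*,1)$ is admissible. By Lemma~\ref{Lm:times}, almost every time is of this kind. Assume $f\not\equiv0$, and let $S_{t_o}$ be the set of zeros at which $f$ has no harmonic expansion of degree one. At all other zeros, $f$ is differentiable with non-zero gradient. If $N=1$, then $S_{t_o}$ is empty by Section~\ref{S:rect}.

Let $N\ge2$. Given $a\in[1,2)$, choose an admissible $\gamma>\frac a2$. By Lemma~\ref{Lm:cover}, condition \eqref{Eq:good} holds, for some $K$ and $R$, at all zeros outside an $\Haus^{N-a}$-null set. By \eqref{Eq:alt} and Section~\ref{S:open}, $f$ has a harmonic expansion at these zeros. Letting $a\uparrow2$, we see that the zeros without a harmonic expansion form a set of dimension at most $N-2$. By Section~\ref{S:rect}, so do the zeros with an expansion of degree $d\ge2$. \qed

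\section{Proof of Theorem \ref{Thm:3}}

In this section $0<m<1$. Weak solutions to \eqref{Eq:CD} are continuous in $E_T$ by fact (a) of Section~\ref{S:def}. It remains to control $\partial_tv$, which is delicate where $\beta'(v)$ is small.

\subsection{The Time Derivative of $u$}

\begin{lemma}\label{Lm:ut}
Let $u$ be a weak solution to \eqref{Eq:CD}. Then $\partial_tu\in L^2(E\times J)$ for every interval $J\Subset(0,T)$.
\end{lemma}

\begin{proof}
For $\tau>0$ write
\[
\partial^\tau v(t)=\frac{v(t+\tau)-v(t)}\tau,\qquad v_\tau(t)=\frac1\tau\int_t^{t+\tau}v(t')\,\mathrm dt',
\]
so that $\partial_tv_\tau=\partial^\tau v$. Since $u(t)\in L^{(q+1)/q}(E)$, the equation and a density argument give
\[
\int_E\partial^\tau u\,\varphi\dx=-\int_EDv_\tau\cdot D\varphi\dx\quad\text{for all }\varphi\in\V.
\]
Take $\varphi=\partial^\tau v(t)$. Multiply by a non-negative $\psi\in C_o^\infty(0,T)$ that equals $1$ on $J$, and integrate in time. For small $\tau$ we get
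\[
\iint\psi\,\partial^\tau u\,\partial^\tau v\dx\dt=\frac12\iint\psi'|Dv_\tau|^2\dx\dt\le\frac12\|\psi'\|_\infty\|Dv\|_{L^2(E_T)}^2.
\]
The claim follows, since $|\partial^\tau u|^2\le q\|v\|_\infty^{q-1}\,\partial^\tau u\,\partial^\tau v$.
\end{proof}

\subsection{Differences of Solutions}
The first inequality below is the classical $L^1$-contraction. The second is the additional information that we need.

\begin{lemma}\label{Lm:diff}
Let $u_1,u_2$ be weak solutions to \eqref{Eq:CD}, with possibly different initial data, and let $0\le t_1<t_2\le T$. Put
\[
\mu_i=|u_1-u_2|(\cdot,t_i),\qquad\Pi=\int_{t_1}^{t_2}|v_1-v_2|\dt.
\]
Let $\overline\Pi(r)$ be the mean of $\Pi$ over the sphere of radius $r$ about a given point. Then $\overline\Pi$ is locally absolutely continuous in $(0,\infty)$, and
\[
\|\mu_2\|_1\le\|\mu_1\|_1,\qquad|\overline\Pi{}'(r)|\le C\|\mu_1\|_1\,r^{1-N}\quad\text{for a.e.~}r>0.
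\]
\end{lemma}

\begin{proof}
Put $y=v_1-v_2$. By Lemma~\ref{Lm:ut}, for a.e.~$t$ we have
\[
\int_E\partial_t(u_1-u_2)\varphi\dx=-\int_EDy\cdot D\varphi\dx\quad\text{for all }\varphi\in W^{1,2}_o(E).
\]
Take $\varphi=\zeta\max\{-1,\min\{1,y/\eps\}\}$ with $0\le\zeta\in C_o^\infty(\R^N)$. This function lies in $W_o^{1,2}(E)$ because $y(t)\in\V$. We discard the non-positive term containing $|Dy|^2$ and let $\eps\downarrow0$. Since $y$ and $u_1-u_2$ have the same sign,
\[
\int_{\R^N}\zeta\,\partial_t|u_1-u_2|\dx\le-\int_{\R^N}D|y|\cdot D\zeta\dx=\int_{\R^N}|y|\Delta\zeta\dx.
\]
Integration in time gives $\Delta\Pi\ge\mu_2-\mu_1$ in $\R^N$. Hence $\nu=\Delta\Pi+\mu_1$ is a non-negative Radon measure with $\nu\ge\mu_2$. Taking the given point as the origin, we have
\begin{equation}\label{Eq:flux}
\Haus^{N-1}(\partial B_1)\,r^{N-1}\,\overline\Pi{}'(r)=\nu(B_r)-\int_{B_r}\mu_1\dx\quad\text{for a.e.~}r>0.
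\end{equation}

Suppose that $\nu(\R^N)>\|\mu_1\|_1$. Then the non-negative function $\overline\Pi$ is strictly increasing for large $r$. This is impossible, because $\|v_i(t)\|_q^q=\|u_i(t)\|_1$ is bounded and so $\Pi\in L^q(\R^N)$. Therefore $\|\mu_2\|_1\le\nu(\R^N)\le\|\mu_1\|_1$. The bound on $\overline\Pi{}'$ now follows from \eqref{Eq:flux}.
\end{proof}

Taking $u_2=0$ shows that $\|u(t)\|_1$ is non-increasing. In particular, $u(\cdot,t)\not\equiv0$ for all $t<T_*$.

Next we recall the argument of \cite{BC}. For $\lambda>1$ and $c=\lambda^{-1/(1-m)}$, the function $c\,u(x,\lambda t)$ is a weak solution on $[0,T/\lambda]$ with initial datum $cu_o$. By contraction,
\[
\|u(\lambda t)-u(t)\|_1\le(1-c)\|u(\lambda t)\|_1+\|c\,u(\lambda t)-u(t)\|_1\le2(1-c)\|u_o\|_1.
\]
Since $1-c\le\frac{\lambda-1}{1-m}$, we arrive at
\begin{equation}\label{Eq:BC}
\|u(t+\tau)-u(t)\|_1\le\frac{2\tau}{(1-m)t}\|u_o\|_1\quad\text{for }0<t<t+\tau\le T.
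\end{equation}

\subsection{The Time Derivative of $v$}
Fix $t_o\in(0,T_*)$ and a point $x_1$ with $v(x_1,t_o)\ne0$. By continuity there are $\eta>0$ and $0<t_1<t_o<t_2<T-\eta$ such that, in $B_\eta(x_1)\times(t_1,t_2+\eta)$, the function $v$ has constant sign and $|v|\ge\eta$. For $0<\tau<\eta$ put
\[
\Pi(x)=\int_{t_1}^{t_2}|v(x,t+\tau)-v(x,t)|\dt.
\]
Let $R>\eta$ be arbitrary. Below, $C'$ denotes constants that may depend on $R$, $\eta$, $t_1$, $t_2$ and $u$, but not on $\tau$.

In $B_\eta(x_1)$ the increments of $v$ are bounded by $(q\eta^{q-1})^{-1}$ times those of $u$. Hence \eqref{Eq:BC} gives
\[
\int_{B_\eta(x_1)}\Pi\dx\le C'\tau.
\]
In particular, the spherical means about $x_1$ satisfy $\overline\Pi(r_1)\le C'\tau$ for some $r_1\in(\frac\eta2,\eta)$. Now apply Lemma~\ref{Lm:diff} to $u$ and $u(\cdot,\cdot+\tau)$. By \eqref{Eq:BC} we have $\|\mu_1\|_1\le C'\tau$, and so $\overline\Pi(r)\le C'\tau$ for all $r\in[\eta,R]$. Consequently,
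\begin{equation}\label{Eq:BV}
\int_{t_1}^{t_2}\!\!\int_{B_R(x_1)}|v(x,t+\tau)-v(x,t)|\dx\dt\le C'\tau.
\end{equation}

Finally, for $\eps>0$ the truncation $v^\eps=\operatorname{sign}(v)(|v|-\eps)_+$ is a Lipschitz function of $u$. By Lemma~\ref{Lm:ut} and the chain rule,
\[
\partial_tv^\eps=\mathbf 1_{\{|v|>\eps\}}\frac{\partial_tu}{\beta'(v)}.
\]
The increments of $v^\eps$ do not exceed those of $v$. Thus \eqref{Eq:BV} bounds the $L^1$ norm of $\partial_tv^\eps$ over $B_R(x_1)\times(t_1,t_2)$, independently of $\eps$. By monotone convergence, $\mathbf 1_{\{v\ne0\}}\partial_tu/\beta'(v)$ is integrable there and is the $L^1$ limit of $\partial_tv^\eps$. Since $v^\eps\to v$ uniformly, this limit is $\partial_tv$. As $t_o$ and $R$ are arbitrary, $\partial_tv\in L^1_{\loc}(E\times(0,T_*))$. \qed

\end{document}
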